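\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
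\DeclareMathOperator{\Supp}{Supp}

\title[Calabi--Yau fourfolds of small Picard number]{Calabi--Yau fourfolds of small Picard number with automorphisms of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Calabi--Yau varieties of dimension four and Picard number two with infinite automorphism group. One has only isolated terminal singularities, and another is $\Q$-factorial. Both come from a smooth Calabi--Yau fourfold of Picard number three with a primitive automorphism of positive entropy. The smooth case of Picard number two remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

\subsection{Automorphisms in Picard number two}
A \emph{Calabi--Yau manifold} is a simply connected projective manifold $X$ of dimension $n\ge 3$ with $K_X\sim 0$ and $H^0(X,\Omega_X^p)=0$ for $0<p<n$. Following \cite{GKP16}, a \emph{Calabi--Yau variety} is a normal projective variety of dimension $n\ge 3$ with canonical singularities and trivial canonical divisor, none of whose finite quasi-\'etale covers has a non-zero reflexive $p$-form with $0<p<n$. These varieties form one of the three types of factors in the singular Beauville--Bogomolov decomposition \cite{HP19}. The condition on covers rules out quotients of abelian varieties, of products and of symplectic varieties.

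Such a variety has finite automorphism group if its Picard number is one. In Picard number two, Oguiso \cite{Ogu14} proved finiteness for Calabi--Yau manifolds of odd dimension, and Zhang \cite{Zha14} extended this to singular varieties. In even dimension, an infinite automorphism group imposes strong conditions on the intersection form and the Chern classes \cite{Ogu14, LP13}. K3 surfaces and hyperk\"ahler manifolds can satisfy them, and some of these do have Picard number two and infinitely many automorphisms. Those papers leave the Calabi--Yau case undecided.

\begin{question}\label{que: main}
Does every Calabi--Yau variety of Picard number two have finite automorphism group? Is this true at least for Calabi--Yau manifolds?
\end{question}

In Picard number two, an automorphism of infinite order has positive entropy. So Question \ref{que: main} is the first case of the problem of how small the Picard number can be in the presence of positive entropy. Oguiso \cite{Ogu19} found Calabi--Yau manifolds with primitive automorphisms of positive entropy in every even dimension. They cover Hilbert schemes of Enriques surfaces, so their Picard numbers are at least $11$. For threefolds of Picard number three, see \cite{LOP}.

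\subsection{Main results}
We answer the first part of Question \ref{que: main} in the negative, in the lowest dimension allowed by the results above.

\begin{theorem}\label{mainthm: two}
There are Calabi--Yau varieties $Y'$ and $Z$ of dimension four and Picard number two, each with an automorphism of first dynamical degree $(7+3\sqrt5)/2$, such that the following hold.
\begin{enumerate}
\item The singularities of $Y'$ are isolated and terminal, its smooth locus is simply connected, and it has a small resolution which is a Calabi--Yau manifold.
\item The variety $Z$ is $\Q$-factorial.
\end{enumerate}
\end{theorem}

We do not settle the second part of Question \ref{que: main}. For manifolds we reach Picard number three, so the least possible value is either two or three. The example is explicit. Let $E$ be an elliptic curve and put
\begin{equation}\label{eq: A}
A\coloneqq\Big\{(p_k)_{k\in\Z/5}\in E^5 \;\Big|\; \sum p_k=0\Big\},\qquad f\big((p_k)\big)\coloneqq (p_{k-1}+p_{k+1}).
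\end{equation}
The dihedral group $G$ of order $10$ acts on $A$ by permuting the indices as the vertices of a pentagon, and this action commutes with $f$.

\begin{theorem}\label{mainthm: three}
The quotient $Y\coloneqq A/G$ has a crepant resolution $\pi\colon X\to Y$ with the following properties.
\begin{enumerate}
\item $X$ is a Calabi--Yau manifold of dimension four and Picard number three.
\item $f$ induces a primitive automorphism of $X$ with first dynamical degree $(3+\sqrt5)/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The quotient $Y$ has Picard number two, but it is not a Calabi--Yau variety, since $A\to Y$ is quasi-\'etale. The variety $Y'$ is a deformation of $Y$ in which this cover disappears, and $Z$ is a quotient of $Y'$ by a cyclic group of order four. Note that $Y'$ is not $\Q$-factorial, and we do not claim that $Z$ is terminal.
\end{remark}

\subsection{New ingredients and comments}
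Theorem \ref{mainthm: three} is an instance of the Kummer construction studied by Andreatta and Wi\'sniewski \cite{AW10}. Triangles on an abelian surface, in place of pentagons on an elliptic curve, give Beauville's generalized Kummer fourfold \cite{Bea83}. For pentagons, the tangent representation is the sum of two \emph{non-isomorphic} real representations which are conjugate over $\Q$. This leaves no invariant holomorphic $2$-form and only two independent invariant divisor classes, while the units of $\Q(\sqrt5)$ still act.

The main local point is that the resulting non-symplectic singularity $\C^4/G$ has a crepant resolution with a single exceptional divisor (Proposition \ref{prop: local}). We obtain it by blowing up the alternating polynomials, an idea taken from Haiman's description of the Hilbert scheme of the plane \cite{Hai01}.

The exceptional divisor is ruled over an abelian surface. It disappears under a general deformation, as ruled surfaces over curves of positive genus do on Calabi--Yau threefolds \cite{Wil92, Gro97}. A spherical object supplied by the McKay correspondence \cite{BKR01} shows that some contracted curves survive. These curves keep the Picard number of $Y'$ equal to two. They also force $Y'$ to be singular, which is why the construction gives no smooth example.

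\subsection{Structure of the paper}
Section \ref{sec: prelim} states the results we quote. Section \ref{sec: local} resolves the local singularity, and Section \ref{sec: three} proves Theorem \ref{mainthm: three}. We compare the deformation spaces of $X$ and $Y$ in Section \ref{sec: def} and prove Theorem \ref{mainthm: two} in Section \ref{sec: two}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Divisors and automorphisms}
For a normal projective variety $W$, we write $\N^1(W)$ for the space of $\R$-Cartier divisors modulo numerical equivalence, and $\rho(W)$ for its dimension. The \emph{first dynamical degree} $\delta_h$ of $h\in\Aut(W)$ is the spectral radius of $h^*$ on $\N^1(W)$, and $h$ has \emph{positive entropy} if $\delta_h>1$. We call $h$ \emph{primitive} if there is no dominant rational map $W\dashrightarrow W'$ with $0<\dim W'<\dim W$ along which $h$ descends to a rational self-map of $W'$.

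\subsection{The McKay correspondence}

\begin{theorem}[\cite{BKR01}]\label{thm: BKR}
Let a finite group $G$ act faithfully on a projective manifold $A$ of dimension $n$, preserving a nowhere vanishing holomorphic $n$-form. Let $H\subseteq\Hilb^{|G|}(A)$ be the closure of the set of free orbits. Suppose that $\dim H\times_{A/G}H\le n+1$. Then $H\to A/G$ is a crepant resolution, and the universal family induces an equivalence $D^b(H)\cong D^b_G(A)$.
\end{theorem}

The kernel of this equivalence is supported on $H\times_{A/G}A$. Hence objects supported over a point of $A/G$ correspond to objects supported over the same point.

\subsection{Deformations}
A normal projective variety $W$ with $H^0(W,T_W)=0$ has a universal deformation over an analytic germ $\Def(W)$, with tangent space $\Ext^1(\Omega^1_W,\OO_W)$. The group $\Aut(W)$ acts on this germ and on the universal family. We shrink representatives of germs without comment.

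If $X$ is a Calabi--Yau manifold of dimension $n$, then $\Def(X)$ is smooth of dimension $h^{n-1,1}(X)$ and carries the Weil--Petersson K\"ahler metric \cite{Tia87, Tod89}. A potential for this metric is $-\log|\int_{X_t}\Omega_t\wedge\overline{\Omega}_t|$, where $\Omega_t$ is a holomorphic family of volume forms. In particular, it is invariant under $\Aut(X)$.

\begin{lemma}\label{lem: extend}
Let $X$ be a Calabi--Yau manifold. If $g\in\Aut(X)$ acts trivially on $H^1(X,T_X)$, then it acts trivially on $\Def(X)$.
\end{lemma}

\begin{proof}
An isometry which fixes a point and its tangent space is the identity near that point.
\end{proof}

\begin{proposition}[{\cite[Proposition 11.4]{KM92}}]\label{prop: blowdown}
Let $\pi\colon X\to Y$ be a morphism of projective varieties with $\pi_*\OO_X=\OO_Y$ and $R^1\pi_*\OO_X=0$. Then $\pi$ extends to a morphism $\Pi\colon\XX\to\YY$ between the Kuranishi families, over a natural morphism $\varphi\colon\Def(X)\to\Def(Y)$.
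\end{proposition}

When both families are universal, naturality makes $\varphi$ and $\Pi$ equivariant under compatible automorphisms of $X$ and $Y$.

\begin{lemma}\label{lem: rigid}
Let $X$ be a Calabi--Yau manifold with universal deformation $\XX\to\Def(X)$. Let $K\in D^b(X)$ satisfy $\Ext^k(K,K)=0$ for $k<0$ and for $k=2$. Let $\mathcal{U}\subseteq\XX$ be an open neighbourhood of $\Supp K$. Then for every $t$ near $0$ there is $K_t\in D^b(X_t)$ with $\Supp K_t\subseteq\mathcal{U}$ and $\chi(K_t,K_t)=\chi(K,K)$.
\end{lemma}

\begin{proof}
Embed $X$ by a sufficiently ample complete linear system. Since $H^2(X,\OO_X)=0$, the germ of the Hilbert scheme at $[X]$ is smooth over $\Def(X)$. So we may work with the algebraic family over the Hilbert scheme.

By \cite[Theorems 3.1.1 and 4.2.1]{Lie06}, the relatively perfect complexes without negative self-extensions on a proper flat family form an Artin stack locally of finite presentation, with obstructions in $\Ext^2$. This stack is therefore smooth over the base at $K$. After an \'etale base change, $K$ extends to a perfect complex on the family. Its support is closed, hence proper over the base, and the Euler characteristic is locally constant.
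\end{proof}

\section{A crepant resolution of the dihedral singularity}\label{sec: local}

Let $\zeta=e^{2\pi i/5}$ and $S=\C[x,x',y,y']$. Let $G=\langle r,s\rangle$ act by
\begin{equation}\label{eq: rep}
\begin{aligned}
r&\colon (x,x',y,y')\mapsto(\zeta x,\zeta^{-1}x',\zeta^2y,\zeta^{-2}y'),\\
s&\colon (x,x',y,y')\mapsto(x',x,y',y).
\end{aligned}
\end{equation}
The form $\Omega=dx\wedge dx'\wedge dy\wedge dy'$ is invariant. The non-trivial rotations fix only the origin, and each of the five involutions fixes a plane. So $\C^4/G$ is singular along an irreducible surface, and away from the origin it has transversal type $A_1$ there.

Put $R=S^G$ and $M=\{h\in S\mid rh=h,\ sh=-h\}$. Then $M^2$ is an ideal of $R$ which vanishes exactly on the singular surface.

\begin{proposition}\label{prop: local}
Let $\widetilde{U}\to\Spec R$ be the blow-up of $M^2$.
\begin{enumerate}
\item $\widetilde{U}$ is smooth, and $\Omega$ induces a nowhere vanishing regular form on it.
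\item The exceptional divisor is irreducible and dominates the singular surface.
\item The rational map $\widetilde{U}\dashrightarrow\Hilb^{10}(\C^4)$ given by the free orbits is a morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=xx'$ and $b=yy'$. After dividing by powers of $a$ and $b$ and possibly applying $s$, an $r$-invariant monomial involves only $x,y$ or only $x,y'$. In the first case it is a product of powers of $x^5,x^3y,xy^2,y^5$. In the second it is a product of powers of $x^5,x^2y',xy'^3,y'^5$. Thus $M$ is generated over $R$ by
\[
\begin{aligned}
m_1&=x^5-x'^5, & m_2&=x^3y-x'^3y', & m_3&=x^2y'-x'^2y,\\
m_4&=xy^2-x'y'^2, & m_5&=xy'^3-x'y^3, & m_6&=y^5-y'^5,
\end{aligned}
\]
and $\widetilde{U}$ is covered by the charts $U_j=\Spec R[M/m_j]$. Expanding gives
\begin{equation}\label{eq: quad}
m_2^2=m_1m_4+am_3^2,\qquad m_5^2=-m_6m_3+bm_4^2.
\end{equation}
So $U_1,U_3,U_4,U_6$ already cover $\widetilde{U}$. The substitution $(x,x',y,y')\mapsto(y,y',x',x)$ normalizes $G$ and sends $m_1$ to $m_6$, $m_3$ to $m_4$ and $\Omega$ to $-\Omega$. It therefore suffices to study $U_1$ and $U_3$.

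\begin{claim}\label{cla: U1}
Put $e=x^5+x'^5$, $c_1=m_2/m_1$ and $c_2=m_3/m_1$. Then $\OO(U_1)$ is the polynomial ring $\C[a,e,c_1,c_2]$, and the ring generated by $\OO(U_1)$ and $S$ is free of rank $10$ over it.
\end{claim}

\begin{proof}
We have $y=c_1x^2+c_2x'^3$ and $y'=c_1x'^2+c_2x^3$. So $S[c_1,c_2]$ is the polynomial ring $\C[x,x',c_1,c_2]$. The group $G$ fixes $c_1,c_2$ and acts on $x,x'$ as a reflection group. Hence this ring is free of rank $10$ over its ring of invariants $\C[a,e,c_1,c_2]$, and its alternating elements are the invariant multiples of $m_1$. This gives $R[M/m_1]\subseteq\C[a,e,c_1,c_2]$. The other inclusion is clear.
\end{proof}

\begin{claim}\label{cla: U3}
Put $(u,v,w,z)=(m_1,m_2,m_4,m_5)/m_3$. Then $\OO(U_3)$ is the polynomial ring $B\coloneqq\C[u,v,w,z]$, and the ring generated by $B$ and $S$ is free of rank $10$ over $B$.
\end{claim}

\begin{proof}
The following identities are checked by multiplying by $m_3$:
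\begin{equation}\label{eq: rel}
\begin{aligned}
x^3&=uy'-vx'^2, & xy&=vy'-wx'^2, & y^2&=zx'+wxy',\\
x'^3&=uy-vx^2, & x'y'&=vy-wx^2, & y'^2&=zx+wx'y.
\end{aligned}
\end{equation}
By \eqref{eq: quad}, $a=v^2-uw$. Multiplying the formula for $xy$ by $y'$ gives
\[
bx=vy'^2-wx'(x'y')=(vz+aw^2)x.
\]
Put $P=x^2y'$ and $P'=x'^2y$. Computing $x^3y$ as $x^2\cdot xy$ and as $y\cdot x^3$ gives $vP-wa^2=ub-vP'$. Altogether,
\begin{equation}\label{eq: inv}
a=v^2-uw,\qquad b=vz+aw^2,\qquad P+P'=uz+avw,
\end{equation}
so these three functions lie in $B$.

Let $N$ be the $B$-module spanned by the ten elements
\[
1,\quad x,\quad x',\quad y,\quad y',\quad x^2,\quad x'^2,\quad x'y,\quad xy',\quad P.
\]
It contains $P'$, so it is stable under $s$. The products of these elements with $x$ are
\[
x,\quad x^2,\quad a,\quad xy,\quad xy',\quad x^3,\quad ax',\quad ay,\quad P,\quad uy'^2-v^2x'y+avwx.
\]
They lie in $N$ by \eqref{eq: rel}. Thus $xN\subseteq N$, and $x'N\subseteq N$ by symmetry. The products with $y$ are
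\[
y,\quad xy,\quad x'y,\quad y^2,\quad b,\quad x(xy),\quad P',\quad x'(y^2),\quad bx,\quad bx^2,
\]
which also lie in $N$. Thus $yN\subseteq N$ and $y'N\subseteq N$, and $N$ is the ring generated by $B$ and $S$.

Taking $r$-invariants gives $S^{\langle r\rangle}\subseteq B+BP=B+Bm_3$. Hence $R\subseteq B$ and $M\subseteq Bm_3$, which means that $R[M/m_3]=B$. This domain has dimension four and four generators, so it is a polynomial ring. Finally, $N$ has generic rank $|G|=10$ and ten generators, so it is free.
\end{proof}

\noindent\textbf{End of Proof of Proposition \ref{prop: local}.}
The two claims show that $\widetilde{U}$ is smooth. Over each chart they also give a closed subscheme of $U_j\times\C^4$, flat of degree $10$, whose general fibre is a free orbit. This proves (3).

We have $da\wedge de=-5m_1\,dx\wedge dx'$ and $\Omega=m_1\,dx\wedge dx'\wedge dc_1\wedge dc_2$. So
\[
\Omega=-\tfrac15\,da\wedge de\wedge dc_1\wedge dc_2\quad\text{on }U_1.
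\]
By \eqref{eq: rel}, $x^5=uP-va^2$. Together with \eqref{eq: inv}, this gives the change of coordinates
\[
c_1=v/u,\qquad c_2=1/u,\qquad a=v^2-uw,\qquad e=u^2z+auvw-2va^2.
\]
Here $dc_1\wedge dc_2=u^{-3}\,du\wedge dv$, and $da\wedge de\equiv -u^3\,dw\wedge dz$ modulo $du$ and $dv$. Hence $\Omega=\tfrac15\,du\wedge dv\wedge dw\wedge dz$ on $U_3$. This proves (1).

On $U_1$ the exceptional divisor has equation $m_1^2=e^2-4a^5$. It is irreducible. Its image contains every point $(x,x,y,y)$ with $x\neq0$, because $y=c_1x^2+c_2x^3$ takes all values. On $U_3$ the equation is $(uz+avw)^2-4a^2b$, which does not vanish identically on $U_3\setminus U_1=\{u=0\}$. So every exceptional prime divisor meets $U_1$ or $U_6$, and therefore dominates the singular surface. Away from the origin, the blow-up is the usual resolution of a transversal $A_1$ singularity. Hence there is only one such divisor, which proves (2).
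\end{proof}

\section{Proof of Theorem \ref{mainthm: three}}\label{sec: three}

Let $A$ and $f$ be as in \eqref{eq: A}. The group $G$ is generated by $r\colon(p_k)\mapsto(p_{k-1})$ and $s\colon(p_k)\mapsto(p_{-k})$. The relation $\sum p_k=0$ gives $f^2+f=\mathrm{id}$, so $f$ is an automorphism.

The tangent space of $A$ is $T=\{(t_k)\in\C^5\mid\sum t_k=0\}$, with coordinates $x_j=\sum_k\zeta^{jk}t_k$ for $1\le j\le4$. For $(x,x',y,y')=(x_1,x_4,x_2,x_3)$, the action of $G$ is \eqref{eq: rep}. Thus $T=T_1\oplus T_2$, where $T_1$ and $T_2$ are non-isomorphic irreducible representations, each isomorphic to its complex conjugate. The map $f$ acts on $T_j$ by the real scalar $\varepsilon_j=\zeta^j+\zeta^{-j}$, and
\[
\varepsilon_1\varepsilon_2=-1,\qquad \varepsilon_2^2=\lambda\coloneqq(3+\sqrt5)/2.
\]
In degrees $1,2,3$, the $r$-invariant constant holomorphic forms are spanned by $dx\wedge dx'$ and $dy\wedge dy'$, and $s$ changes the sign of both. Therefore
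\begin{equation}\label{eq: forms}
\Big(\bigwedge\nolimits^pT^*\Big)^G=0\qquad\text{for }p=1,2,3.
\end{equation}
By Schur's lemma, $H^{1,1}(A)^G$ has dimension two, with one Hermitian form on each $T_j$. It equals $H^2(A,\C)^G$ by \eqref{eq: forms}, so it is defined over $\Q$. Hence
\begin{equation}\label{eq: eigen}
\rho(Y)=2,\quad\text{and $f^*$ has eigenvalues $\lambda^{\pm1}$ on $\N^1(Y)=H^2(A,\R)^G$.}
\end{equation}

The fixed set of $r$ is $\Sigma=\{(p,p,p,p,p)\mid 5p=0\}$, and these $25$ points are fixed by all of $G$. The fixed set of $s$ is the abelian surface
\[
F=\{(-2p_1-2p_2,\,p_1,\,p_2,\,p_2,\,p_1)\}\cong E^2.
\]
Every point of $F^\circ\coloneqq F\setminus\Sigma$ has stabilizer $\langle s\rangle$. This subgroup is its own normalizer, so the quotient map $q\colon A\to Y$ sends $F$ bijectively onto $\Sing Y$.

\begin{proof}[Proof of Theorem \ref{mainthm: three}]
Let $\mathcal{M}\subseteq q_*\OO_A$ be the subsheaf on which $r$ acts trivially and $s$ acts by $-1$. Let $\pi\colon X\to Y$ be the blow-up of the ideal $\mathcal{M}^2\subseteq\OO_Y$. Along $q(F^\circ)$ it is the usual resolution of a transversal $A_1$ singularity. Near a point of $q(\Sigma)$ it is analytically the blow-up of Proposition \ref{prop: local}. So $X$ is a projective manifold with $K_X\sim0$.

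The exceptional divisor $D$ is irreducible, and over $F^\circ$ it is a $\mathbb{P}^1$-bundle. As $Y$ is $\Q$-factorial, we obtain
\[
\N^1(X)=V\oplus\R D,\qquad V\coloneqq\pi^*\N^1(Y),
\]
and $\rho(X)=3$. A holomorphic form on $X$ pulls back to a $G$-invariant holomorphic form on $A$. Hence $H^0(X,\Omega_X^p)=0$ for $0<p<4$, by \eqref{eq: forms}.

Write $Y=T/\Gamma$ with $\Gamma=H_1(A,\Z)\rtimes G$. By \cite{Arm68}, $\pi_1(Y)$ is the quotient of $\Gamma$ by the subgroup generated by the elements having a fixed point. These include the elements of $G$. They also include every composite of $r$ with a translation, since $1-r$ is invertible on $T$. So $Y$ is simply connected. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol93}. This proves (1).

Since $f$ commutes with $G$, it preserves $\mathcal{M}^2$ and lifts to $X$. The lift, still denoted by $f$, fixes $D$. So $\delta_f=\lambda$ by \eqref{eq: eigen}.

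Suppose that $f$ is not primitive. Pulling an equivariant rational fibration back to $A$ gives a saturated foliation $0\ne\mathcal{F}\subsetneq T_A$ with algebraic leaves, invariant under $G$ and $f$. Let $Q=T_A/\mathcal{F}$, of rank $k$. The class $c_1(Q)$ is fixed by $G$ and by $f^*$, so it vanishes by \eqref{eq: eigen}. The line bundle $\det Q$ is generically generated by the sections coming from $\bigwedge^kT$, so it is trivial. These sections are the Pl\"ucker coordinates of $\mathcal{F}$, which are therefore constant.

It follows that the leaves are the translates of a $G$-invariant abelian subvariety $A'$ with $0\neq A'\neq A$. Its tangent space is $T_j$ for some $j$. Then $f$ acts on $H_1(A',\R)$ by the irrational scalar $\varepsilon_j$, which is impossible. This proves (2).
\end{proof}

\begin{lemma}\label{lem: spherical}
There is $K\in D^b(X)$ supported on $\pi^{-1}(q(0))$ such that $\Ext^k(K,K)=\C$ for $k=0,4$, and $\Ext^k(K,K)=0$ for all other $k$.
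\end{lemma}

\begin{proof}
Let $H$ be as in Theorem \ref{thm: BKR}. The birational map $X\dashrightarrow H$ is a morphism by Proposition \ref{prop: local}(3), since every singular point of $Y$ has a local model in $\C^4/G$. The fibres of $\pi$ are curves over $q(F^\circ)$. Over $q(\Sigma)$ they have dimension at most two, because $D$ is irreducible. Hence $\dim H\times_YH\le\dim X\times_YX=4$, and Theorem \ref{thm: BKR} applies. A crepant birational morphism between projective manifolds is an isomorphism, so $X\cong H$.

Let $K$ correspond to the skyscraper sheaf $\OO_0$ on $A$ with trivial linearization. Then $\Ext^k(K,K)=(\bigwedge^kT)^G$, and \eqref{eq: forms} finishes the proof.
\end{proof}

\section{Deformations of the quotient and its resolution}\label{sec: def}

From now on $E=\C/\Z[i]$. Multiplication by $i$ on $A$ commutes with $G$ and $f$. It induces automorphisms of $X$ and $Y$ of order four, both denoted by $\iota$. Put $g=f^2$. Both $g$ and $\iota$ preserve $\Omega$, and $\iota$ acts trivially on $\N^1(X)$.

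\begin{lemma}\label{lem: defX}
The germ $\Def(X)$ has dimension three. The automorphism $g$ acts trivially on it, and $\iota$ has an isolated fixed point at $0$.
\end{lemma}

\begin{proof}
Let $\widetilde{D}$ be an equivariant resolution of $D$, with its maps $j\colon\widetilde{D}\to X$ and $p\colon\widetilde{D}\to F$. Let $\omega$ span $H^{2,0}(F)$. Then $p^*\omega$ spans $H^{2,0}(\widetilde{D})$. Put $\eta=j_*p^*\omega\in H^{3,1}(X)$. We claim that
\begin{equation}\label{eq: h31}
H^{3,1}(X)=\pi^*H^{3,1}(Y)\oplus\C\eta,\qquad\text{where } H^{3,1}(Y)=H^{3,1}(A)^G.
\end{equation}
The kernel of $H^4(X,\Q)\to H^4(X\setminus D,\Q)$ is $j_*H^2(\widetilde{D},\Q)$, and its image is the part of weight four \cite[Corollaires 3.2.17 and 8.2.8]{Del}. That part is also the image of $H^4(A,\Q)^G$, because $X\setminus D$ is the quotient by $G$ of an open subset of $A$. So the two summands in \eqref{eq: h31} span.

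The divisor $D$ has degree $-2$ on a general fibre of $p$, whence
\[
\int_X\eta\wedge\overline\eta=-2\int_F\omega\wedge\overline\omega\neq0.
\]
On the other hand, $\eta$ is orthogonal to $\pi^*H^4(Y)$, because $F$ has no cohomology in degree six. This proves \eqref{eq: h31}.

The map $\pi^*$ is injective by Poincar\'e duality on $Y$. The space $H^{3,1}(A)^G$ has dimension two by Schur's lemma. It lies in the span of the $r$-invariant forms
\[
\Big(\bigwedge\nolimits_{l\ne k}dx_l\Big)\wedge d\overline{x}_{5-k},\qquad 1\le k\le4.
\]
Each of these is fixed by $f^*$ and multiplied by $-1$ under $\iota^*$. Moreover, $f^*\omega=\varepsilon_1\varepsilon_2\,\omega=-\omega$ and $\iota^*\omega=-\omega$. Contraction with $\Omega$ identifies $H^1(X,T_X)$ with $H^{3,1}(X)$. So this space has dimension three, $g$ acts on it by $1$, and $\iota$ acts by $-1$. Lemma \ref{lem: extend} gives the statement about $g$, and linearizing the finite order action of $\iota$ gives the other one.
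\end{proof}

Note that $H^0(Y,T_Y)=T^G=0$ and that $Y$ has rational singularities. So Proposition \ref{prop: blowdown} gives an equivariant morphism $\varphi\colon\Def(X)\to\Def(Y)$.

\begin{proposition}\label{prop: defY}
The following hold.
\begin{enumerate}
\item $\Def(Y)$ is smooth of dimension three, and $\varphi$ is finite and surjective. In particular, $g$ acts trivially on $\Def(Y)$.
\item The fixed locus of $\iota$ in $\Def(Y)$ is a smooth curve $\Delta$.
\item For $0\neq\tau\in\Delta$ we have $\dim\Sing Y_\tau\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y^\circ=Y\setminus q(\Sigma)$ and $\mathcal{T}^1=\mathcal{E}xt^1(\Omega^1_{Y^\circ},\OO_{Y^\circ})$. Since $Y$ is Cohen--Macaulay of dimension four, restriction embeds $\Ext^1(\Omega^1_Y,\OO_Y)$ in the middle term of the exact sequence
\begin{equation}\label{eq: ext}
0\to H^1(Y^\circ,T_{Y^\circ})\to\Ext^1(\Omega^1_{Y^\circ},\OO_{Y^\circ})\to H^0(Y^\circ,\mathcal{T}^1).
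\end{equation}
As $q$ is quasi-\'etale and $\Sigma$ has codimension four, the first term is $H^1(A,T_A)^G$. It has dimension two, and $\iota$ acts on it by $-1$.

The space of first order deformations of $\C^2/\pm1$ is a line, on which $\mathrm{GL}_2$ acts through the square of the determinant. Hence $\mathcal{T}^1$ is the line bundle $(\det N_{F/A})^{\otimes2}$ on $F^\circ$. It is trivialized by translations. By Hartogs' theorem, the last term of \eqref{eq: ext} is spanned by one nowhere vanishing section, and $\iota$ acts on it by $i^4=1$. In particular, the tangent space of $\Def(Y)$ has dimension at most three.

Suppose that $\varphi^{-1}(0)$ contains a curve. For $t$ on this curve, $X_t\to Y$ is a projective crepant resolution. All crepant resolutions of $Y$ extract the same divisors, namely those of discrepancy zero. So $X_t\dashrightarrow X$ is an isomorphism in codimension one over $Y$. On both sides the relative Picard number is one, and minus the exceptional divisor is relatively ample. Hence $X_t\cong X$. By \cite{FG65}, the family over the normalization of the curve is locally trivial, which contradicts universality.

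Thus $\varphi$ is finite, and its image has dimension three by Lemma \ref{lem: defX}. Together with the bound on the tangent space, this proves (1). It also shows that \eqref{eq: ext} is a short exact sequence whose middle term is the tangent space of $\Def(Y)$. So the eigenvalues of $\iota$ there are $-1,-1,1$, which gives (2).

The tangent line of $\Delta$ maps onto $H^0(Y^\circ,\mathcal{T}^1)$. Near a point of $q(F^\circ)$, the family over $\Delta$ is therefore given by
\[
\xi_1\xi_2-\xi_3^2=\tau\,h(\xi_4,\xi_5,\tau)
\]
with $h$ a unit. In this neighbourhood the fibres with $\tau\neq0$ are smooth.

The union of the singular loci of the fibres is an analytic set, proper over $\Delta$. If (3) failed for arbitrarily small $\tau$, this set would have a component dominating $\Delta$ with fibres of dimension at least two. The central fibre of that component would be the whole irreducible surface $q(F)$. This contradicts the local equation.
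\end{proof}

\section{Proof of Theorem \ref{mainthm: two}}\label{sec: two}

Let $\Delta'$ be the normalization of a branch of the curve $\varphi^{-1}(\Delta)$, regarded as a small disc. By base change we obtain a bimeromorphic morphism
\[
\Pi\colon\XX'\to\YY'
\]
of families over $\Delta'$, with fibres $\pi_t\colon X_t\to Y_t$ and $\pi_0=\pi$. The automorphism $g$ acts on both families over $\Delta'$, compatibly with $\Pi$. The automorphism $\iota$ acts on $\YY'$ over $\Delta'$ and commutes with $g$.

Each $X_t$ is a Calabi--Yau manifold, each $Y_t$ is normal, and each $\pi_t$ is birational. We identify
\[
\N^1(X_t)=H^2(X_t,\R)=H^2(X,\R)=V\oplus\R D.
\]
The eigenvalues of $g^*$ are $\lambda^{\pm2}$ on $V$ and $1$ on $\R D$. Since $H^2(Y,\OO_Y)=0$, every line bundle on $Y$ extends to $\YY'$. Hence $Y_t$ is projective, $V\subseteq\pi_t^*\N^1(Y_t)$, and there is a class $L\in V$ which comes from an ample class on every $Y_t$.

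\begin{proof}[Proof of Theorem \ref{mainthm: two}(1)]
Fix a small $t\neq0$.

\begin{claim}\label{cla: rho}
The morphism $\pi_t$ contracts a curve, and $\pi_t^*\N^1(Y_t)=V$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem: rigid} to the object $K$ of Lemma \ref{lem: spherical}. For $\mathcal{U}$ take the preimage of a Stein neighbourhood of $q(0)$ in the universal deformation of $Y$. We get $K_t\in D^b(X_t)$ with $\chi(K_t,K_t)=2$. The set $\pi_t(\Supp K_t)$ is a compact analytic subset of a Stein space, so it is finite.

If $\Supp K_t$ were finite, then $\mathrm{ch}(K_t)$ would be a multiple of the class of a point, and Riemann--Roch would give $\chi(K_t,K_t)=0$. So $\Supp K_t$ contains a curve, which is contracted by $\pi_t$. It follows that $\pi_t^*\N^1(Y_t)$ is a proper subspace of $\N^1(X_t)$ containing the plane $V$.
\end{proof}

\begin{claim}\label{cla: small}
The morphism $\pi_t$ is small, and it is an isomorphism over the complement of a finite set.
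\end{claim}

\begin{proof}
Suppose that $D'$ is a $\pi_t$-exceptional prime divisor. There are only finitely many of these, so $D'$ is $g$-periodic. Hence $D'\equiv cD$ with $c\neq0$. On $X$ the divisor $D$ maps onto a surface, so $D\cdot L^2\ne0$ in $H^6(X,\R)$. Therefore $D'\cdot L^2\neq0$, and $\pi_t(D')$ is a surface. As $K_{X_t}\sim0$, the divisor $D'$ has discrepancy zero, so $Y_t$ is singular along this surface. This contradicts Proposition \ref{prop: defY}(3).

Thus $\pi_t$ is small, and the image of its exceptional locus has dimension at most one. A curve in this image would be $g$-periodic. No eigenvalue of $g^*|_V$ is a root of unity, so every class in $V$ would have degree zero on that curve. This contradicts the ampleness of $L$ on $Y_t$.
\end{proof}

Put $Y'=Y_t$. Its canonical divisor is trivial. By Claim \ref{cla: small}, it has isolated singularities and the small resolution $X_t$, so it is terminal. Its smooth locus is the complement in $X_t$ of a subset of codimension at least two. This locus is therefore simply connected and has the same holomorphic forms as $X_t$. So $Y'$ has no non-trivial quasi-\'etale cover, and it is a Calabi--Yau variety. By Claim \ref{cla: rho}, we have $\rho(Y')=2$ and $\delta_g=\lambda^2=(7+3\sqrt5)/2$.
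\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm: two}(2)]
As $\pi_t$ is small, we have
\[
\Cl(Y')\otimes\R=\Pic(X_t)\otimes\R=V\oplus\R D.
\]
The automorphism $\iota$ of $Y'$ acts trivially on $V$, since it does so on $\Pic(\YY')\otimes\R=\N^1(Y)$. It commutes with $g$, so it acts on the line $\R D$ by a sign.

\begin{claim}\label{cla: sign}
This sign is $-1$.
\end{claim}

\begin{proof}
By Claim \ref{cla: small}, the exceptional locus of $\Pi$ has codimension at least two in $\XX'$. So $\iota$ induces a bimeromorphic self-map of $\XX'$ which is an isomorphism in codimension one, and it acts on $\Pic(\XX')=H^2(X,\Z)$. This action restricts to the action on $\Cl(Y')$, because the exceptional locus meets $X_t$ in codimension at least two.

Suppose that the sign is $1$. Then $\iota$ preserves a line bundle $\mathcal{L}$ on $\XX'$ which is ample over $\Delta'$. Since $\XX'$ is the relative $\mathrm{Proj}$ of $\bigoplus_{k\ge0}\Pi_*\mathcal{L}^{\otimes k}$, the action of $\iota$ on $\YY'$ lifts biregularly to $\XX'$. This lift is an automorphism over $\Delta'$ which restricts to $\iota$ on $X$. By universality, the non-constant map $\Delta'\to\Def(X)$ takes values in the fixed locus of $\iota$. This contradicts Lemma \ref{lem: defX}.
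\end{proof}

Put $Z=Y'/\langle\iota\rangle$. The character of $\iota$ on the volume forms of the fibres of $\YY'$ is constant, and it is trivial on $Y$. So $\iota$ preserves the volume form of $Y'$. In particular, $Y'\to Z$ is quasi-\'etale and $K_Z\sim0$. The variety $Z$ is klt with Cartier canonical divisor, hence canonical. Every quasi-\'etale cover of $Z$ is a quotient of $Y'$, because the smooth locus of $Y'$ is simply connected. Thus $Z$ is a Calabi--Yau variety.

By Claim \ref{cla: sign}, the pullback to $Y'$ of any Weil divisor on $Z$ has its class in $V$. This pullback is therefore $\Q$-Cartier, and taking norms shows that the divisor itself is $\Q$-Cartier. So $Z$ is $\Q$-factorial and $\N^1(Z)\cong V$. Finally, $g$ commutes with $\iota$, so it descends to an automorphism of $Z$ with first dynamical degree $\lambda^2$.
\end{proof}

\begin{thebibliography}{BKR01}

\bibitem[AW10]{AW10} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{On the Kummer construction}, Rev. Mat. Complut. \textbf{23} (2010).

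\bibitem[Arm68]{Arm68} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[BKR01]{BKR01} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971) and \textbf{44} (1974).

\bibitem[FG65]{FG65} W.~Fischer and H.~Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. \textbf{70} (2016).

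\bibitem[Gro97]{Gro97} M.~Gross, \emph{Deforming Calabi--Yau threefolds}, Math. Ann. \textbf{308} (1997).

\bibitem[Hai01]{Hai01} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[HP19]{HP19} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019).

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993).

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[LOP]{LOP} V.~Lazi\'c, K.~Oguiso and T.~Peternell, \emph{Automorphisms of Calabi--Yau threefolds with Picard number three}, arXiv:1310.8151.

\bibitem[LP13]{LP13} V.~Lazi\'c and T.~Peternell, \emph{On the Cone conjecture for Calabi--Yau manifolds with Picard number two}, Math. Res. Lett. \textbf{20} (2013).

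\bibitem[Lie06]{Lie06} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[Ogu14]{Ogu14} K.~Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem[Ogu19]{Ogu19} K.~Oguiso, \emph{Pisot units, Salem numbers, and higher dimensional projective manifolds with primitive automorphisms of positive entropy}, Int. Math. Res. Not. (2019).

\bibitem[Tia87]{Tia87} G.~Tian, \emph{Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric}, in: Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[Tod89]{Tod89} A.~N.~Todorov, \emph{The Weil--Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi--Yau) manifolds I}, Comm. Math. Phys. \textbf{126} (1989).

\bibitem[Wil92]{Wil92} P.~M.~H.~Wilson, \emph{The K\"ahler cone on Calabi--Yau threefolds}, Invent. Math. \textbf{107} (1992); erratum, \textbf{114} (1993).

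\bibitem[Zha14]{Zha14} D.-Q.~Zhang, \emph{Birational automorphism groups of projective varieties of Picard number two}, arXiv:1307.5490.

\end{thebibliography}

\end{document}
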